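\documentclass[a4paper,12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}

\begin{document}

\title{All finitely valued solutions of\\ the Korteweg -- de Vries -- Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All meromorphic, and more generally all finitely valued, solutions of the Korteweg -- de Vries -- Burgers equation on $\C^2$ are determined. No travelling wave reduction, ansatz or growth condition is assumed. The solutions are the constants, the functions $(x-x_0)/(t-t_0)$, and one family of Weierstrass waves. The method compares the Painlev\'e compatibility conditions at neighbouring poles.
\end{abstract}

\section{Introduction}

Many methods produce exact solutions of nonintegrable equations, but they seldom show whether any solutions have been missed. A standard test case is the Korteweg -- de Vries -- Burgers equation
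\begin{equation}\label{kdvb}
u_t+uu_x+\beta u_{xxx}=\alpha u_{xx},\qquad \alpha\beta\neq0 .
\end{equation}

The singular manifold method \cite{WTC} gave a kink of this equation \cite{K88}. The simplest equation method \cite{K04} gave solitary waves written with two constants. These belong to a family of waves expressed by the Weierstrass function, and the family contains every nonconstant meromorphic \emph{travelling} wave \cite{K09,K10}; see \cite{Man} for a recent account. Algebraic travelling waves were classified in \cite{GG,Val}. Eremenko \cite{Er} proved a completeness theorem of the same kind for travelling waves of the Kuramoto -- Sivashinsky equation.

All these classifications concern an ordinary differential equation. In several complex variables, L\"u \cite{Lu} described entire solutions of equations modelled on the modified Korteweg -- de Vries -- Burgers equation. The difficulty for \eqref{kdvb} lies in the poles. The equation has the conditional Painlev\'e property \cite{HV}, and its local meromorphic solutions depend on two arbitrary functions of $t$. Moreover, at $\alpha=0$ every local holomorphic solution is meromorphic in $x$ on the whole plane \cite{Dom}.

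In this paper we classify the solutions of the partial differential equation \eqref{kdvb} itself. We prove (Theorem \ref{main}) that a solution which is meromorphic on $\C^2$, or algebraic over the meromorphic functions, is affine in $x$ or is one of the Weierstrass waves. To our knowledge this was not known even for solutions rational in several exponentials.

We use several known ideas: the pole expansions of \cite{AMM}, Boutroux's description of a solution as a slowly varying elliptic function \cite{Bou}, Whitham averaging \cite{Wh}, applied to \eqref{kdvb} in \cite{AKN}, and rescaling in the manner of Zalcman \cite{Zal}. The new point is that the averaged equations contradict the compatibility conditions at three consecutive poles.

Section 2 develops the method, and Section 3 applies it to obtain the classification.

\section{Method applied}

We call a solution \emph{finitely valued} if it satisfies an irreducible equation
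\[
u^n+A_1u^{n-1}+\dots+A_n=0
\]
with coefficients meromorphic on $\C^2$. The case $n=1$ gives the meromorphic solutions. The constants $\alpha,\beta$ may be complex.

The substitution $u(x,t)=-12\beta\,w(x,\beta t)$ gives
\begin{equation}\label{w}
w_t-12ww_x+w_{xxx}-5kw_{xx}=0,\qquad k=\frac{\alpha}{5\beta}\ne0 .
\end{equation}
Given a curve $x=\psi(t)$ and nonzero constants $\ell,T$, put
\begin{equation}\label{frame}
z=\ell(x-\psi),\quad t=t_0+Ts,\quad W=\ell^{-2}\Big(w+\frac{\psi_t}{12}\Big),\quad a=\frac{\psi_{tt}}{12\ell^5}.
\end{equation}
Then
\begin{equation}\label{W}
\sigma W_s-a-12WW_z+W_{zzz}-5\kappa W_{zz}=0,\qquad \sigma=\frac1{T\ell^3},\quad \kappa=\frac k\ell .
\end{equation}
A prime on a function of time denotes its derivative. The first lemma is the Painlev\'e test for \eqref{W}.

\begin{lemma}\label{laurent}
A Puiseux series in $z$ that solves \eqref{W} is either a Taylor series or a Laurent series $\sum_{j\ge0}W_j(s)z^{j-2}$ with
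\begin{equation}\label{coef}
\begin{gathered}
W_0=1,\quad W_1=\kappa,\quad W_2=-\frac{\kappa^2}{12},\quad W_3=\frac{\kappa^3}{12},\\
W_4=\frac{\kappa^4}{240}+\frac{g}{20},\quad W_6=\frac h{28},\quad a=-\frac{10}9\kappa g .
\end{gathered}
\end{equation}
Any holomorphic $g(s),h(s)$ determine exactly one such formal series.
\end{lemma}

\begin{proof}
Suppose there are no negative powers. The first noninteger exponent $\gamma$ would satisfy $\gamma(\gamma-1)(\gamma-2)=0$, so there is none.

Otherwise the balance of $W_{zzz}$ and $12WW_z$ gives the leading term $z^{-2}$, and for $j>0$
\begin{equation}\label{rec}
\begin{aligned}
(j+1)(j-4)(j-6)W_j={}&5\kappa(j-3)(j-4)W_{j-1}+6(j-4)\sum_{0<i<j}W_iW_{j-i}\\
&-\sigma W_{j-3}'+a\,\delta_{j5}.
\end{aligned}
\end{equation}
This excludes noninteger $j$ and gives $W_1,W_2,W_3$. At $j=4$ there is no condition. At $j=5$ and $j=6$ we get
\[
-6W_5=22\kappa W_4-\frac{\kappa^5}{12}+a,\qquad 54\kappa W_5-2\kappa^2W_4+\frac{\kappa^6}{12}=0 .
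\]
Together these give $\kappa(10\kappa g+9a)=0$. (We include $\kappa=0$ only as a limit, with $a$ given by \eqref{coef}.)
\end{proof}

By a \emph{polar curve} we mean a curve of poles $x=\psi(t)$, and we call $y=(g,h)$ its \emph{data}. In the original variables ($\ell=T=1$) the compatibility condition is
\begin{equation}\label{acc}
\psi''=-\frac{40}3\,kg .
\end{equation}
Under \eqref{frame} the data become $(\ell^{-4}g,\ell^{-6}h)$.

Let $w$ be finitely valued. At a generic point of a singular curve other than a line $t=\mathrm{const}$, its branches are Puiseux series in $x-\psi(t)$. By Lemma \ref{laurent} they are meromorphic there. Isolated points cause no branching, since a punctured ball in $\C^2$ is simply connected. So $w$ can branch only along a discrete set of lines $t=t_*$. Near such a line each branch is meromorphic in $x\in\C$ and $(t-t_*)^{1/d}$, for some $d$.

Next we show that poles cannot collide.

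\begin{lemma}\label{collide}
Let a polar curve of a branch $w$ have a limit point $(x_*,t_*)\in\C^2$. Then this branch is meromorphic in $(x,t)$ near the line $t=t_*$, and $\psi,g,h$ continue holomorphically to $t_*$.
\end{lemma}

\begin{proof}
Move the point to the origin. The polar curves through it are distinct Puiseux series $\psi_1(t),\dots,\psi_n(t)$, and
\[
w=\sum_{j=1}^n\Big(\frac1{(x-\psi_j)^2}+\frac k{x-\psi_j}\Big)+H,\qquad H=\sum_{\gamma\ge-m}f_\gamma(x)t^\gamma .
\]
Here $\gamma\in\frac1d\mathbb Z$ and the $f_\gamma$ are holomorphic. Either $m=0$, or $m>0$ and $f_{-m}\not\equiv0$.

If $m>0$, expand \eqref{w} in $t$ at a small $x\ne0$. The term $w_t$ has order $t^{-m-1}$ and can be cancelled only by $12ww_x$. Hence, in all cases,
\begin{equation}\label{Hx}
H_x=-\frac m{12t}+o(1/t),\qquad H_{xx}=O(1/t).
\end{equation}
Put $d_{jl}=\psi_j-\psi_l$. At $x=\psi_j$ the values of $W_2,W_3,W_4$ give
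\begin{align}
&\sum_{l\ne j}(d_{jl}^{-2}+kd_{jl}^{-1})+H=-\frac{k^2+\psi_j'}{12},\label{p2}\\
&\sum_{l\ne j}(-2d_{jl}^{-3}-kd_{jl}^{-2})+H_x=\frac{k^3}{12},\label{p3}\\
&\sum_{l\ne j}(3d_{jl}^{-4}+kd_{jl}^{-3})+\frac{H_{xx}}2=\frac{k^4}{240}-\frac{3\psi_j''}{800k}.\label{p4}
\end{align}

Suppose $n\ge2$. Let $\rho>0$ be the largest leading exponent among the $d_{jl}$, and let it be attained by $d_{21}$. Consider the cluster of all $\psi_j$ with $\psi_j-\psi_1=z_jt^\rho+o(t^\rho)$. It has $n'\ge2$ members, and the $z_j$ are distinct.

If $\rho<2/5$, subtract two equations \eqref{p4} of the cluster. The right side has exact order $t^{\rho-2}$, while the left side is $O(t^{-4\rho})+O(t^{-1})$. This is impossible.

Hence $\rho\ge2/5>1/3$. The leading terms of \eqref{p3} and of the differences of \eqref{p2} now give, within the cluster,
\[
\sum_{l\ne j}(z_j-z_l)^{-3}=0,\qquad \sum_{l\ne j}(z_j-z_l)^{-2}=A,
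\]
with $A$ independent of $j$. So for $U=\sum(z-z_j)^{-2}$ the rational function $U_{zz}-6(U-A)^2$ has no poles, and $U_{zz}=6U^2-12AU$. Expansion at infinity gives $A=0$ and then $n'=1$, a contradiction.

Thus $n=1$, and \eqref{Hx}, \eqref{p3} give $m=0$. So at $x\neq0$ the branch is a power series in $t^{1/d}$. Its first noninteger power would leave an uncancelled term in $w_t$. Therefore $w$ is meromorphic in $(x,t)$, and $\psi$ and $H$ are holomorphic. The data are read off from the Taylor coefficients of $H$ at $x=\psi$.
\end{proof}

\begin{lemma}\label{few}
Let $w$ be a meromorphic solution of \eqref{w} on $\C\times D$, where $D$ is a disc. Suppose its polar set is empty or is one curve $x=\psi(t)$. Then $w=A(t)x+B(t)+O(1/x)$ as $x\to\infty$.
\end{lemma}

\begin{proof}
Subtract the principal part, if there is one, and call the remainder $H$. Take a closed disc $|t-t_0|\le R$ in $D$, and put
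\[
M(r)=\max\{|H(x,t)-H(0,t)|:\ |x|\le r,\ |t-t_0|\le R-1/r\}.
\]
If $H$ is not a polynomial in $x$, then $M(r)/r^n\to\infty$ for every $n$. There are arbitrarily large $r$ with $M(r+M(r)^{-1/6})\le2M(r)$. Otherwise the iteration $r\mapsto r+M(r)^{-1/6}$ would make $M$ unbounded on a bounded interval.

Take such an $r$ and a point where $M=M(r)$ is attained. There $|H|\ge M-O(1)$, and $|H_x|\ge M/r$ by the Schwarz lemma. Cauchy's estimates give $H_t,H_{xx},H_{xxx}=O(r^2M^{3/2})$. Equation \eqref{w} then gives $M^2/r=O(r^2M^{3/2})$, that is $M=O(r^6)$, a contradiction.

So $H$ is a polynomial in $x$. If its degree were $n\ge2$, the term of degree $2n-1$ in $ww_x$ could not cancel.
\end{proof}

We now describe the passage from one pole to the next. At $\sigma=\kappa=0$ the series \eqref{coef} is the Weierstrass function $\wp=\wp(z;g,h)$. Let $y\neq0$ and $\Delta=g^3-27h^2$. The periods of $\wp$ form a lattice if $\Delta\ne0$, and a cyclic group if $\Delta=0$.

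For a nonzero period $\omega$ put $\eta=\zeta(z+\omega)-\zeta(z)$, where $\zeta_z=-\wp$. In both cases $\omega$ and $\eta$ continue holomorphically to nearby $y$. We write $O_n$ for terms of order at least $n$ in $(\sigma,\kappa)$, and $H^\infty(D)$ for the Banach space of bounded holomorphic functions on $D$.

\begin{theorem}\label{return}
Fix a constant $y^\circ\ne0$ and a period $\omega$. There is $\varepsilon>0$ with the following property. For any discs $D'\Subset D$ there are holomorphic maps
\[
(y,\sigma,\kappa)\mapsto X\in H^\infty(D'),\qquad (y,\sigma,\kappa)\mapsto y^+=(g^+,h^+)\in H^\infty(D')^2,
\]
defined for $y\in H^\infty(D)^2$ with $\|y-y^\circ\|<\varepsilon$ and for small $\sigma,\kappa$, such that:

\emph{(i)} If the series \eqref{coef} with data $y$ comes from a solution of \eqref{w} that is meromorphic for $(z,s)\in\C\times D$, then $z=X(s)$ is a polar curve with data $y^+$, and
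\begin{equation}\label{cond}
\sigma^2X''+\frac{40}3\kappa\,(g^+-g)=0 .
\end{equation}

\emph{(ii)} For all $y$ we have $X=\omega+O_1$ and
\begin{equation}\label{first}
\begin{aligned}
g^+-g&=\frac{20}9\kappa g\omega-2\sigma\eta'+O_2,\\
h^+-h&=\kappa\Big(6h\omega-\frac{16}9g\eta\Big)-\frac\sigma{12}(g'\omega+2g\omega')+O_2 .
\end{aligned}
\end{equation}
If $\sigma=0$, then $g^+-g=\frac{20}9\kappa gX$ exactly.
\end{theorem}

\begin{proof}
\emph{Continuation.} First take $\sigma=1$, $|\kappa|\le1$, and bounded data on a disc $|\theta|<\rho$, where $\theta$ is the time variable. Put $d=\min(1,\rho-|\theta|)$. By Cauchy's estimate, $|f|\le d^{-j}$ implies $|f'|\le e(j+1)d^{-j-1}$.

For $j\ge7$ the factor on the left of \eqref{rec} is at least $j^3/15$. Induction therefore gives $|W_j|\le\frac1{50}(A/d)^j$ for $j\ge1$, with $A$ depending only on a bound for the data. So the series converges for $0<|z|<1/A$ and $|\theta|<\rho-1$.

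The same induction bounds the Taylor coefficients at a regular point by $B(A/d)^j$. Here $A$ and $B$ depend only on bounds for $W,W_z,W_{zz}$ at that point and for $a$. All partial sums are continuous polynomial maps of the data and $\kappa$, so the sums are holomorphic in them.

Let $\omega^\circ=\omega(y^\circ)$. Choose a path that starts near $0$, avoids the poles of $\wp(z;y^\circ)$, and ends by running once around a small circle centred at $\omega^\circ$. For $y=y^\circ$ and $\kappa=0$ the solution is $\wp(z;y^\circ)$, which is bounded along the path with its derivatives. Hence the path is covered by finitely many of the above steps, each of which reduces $\rho$ by $1$. For $\rho$ large and $\varepsilon,\kappa$ small, the solution continues along the path and depends holomorphically on $(y,\kappa)$.

For small $\sigma$, apply this to the data $\theta\mapsto y(s+\sigma\theta)$, $s\in D'$, and set $\theta=0$. We obtain the solution $W(z,s)$ of \eqref{W} along the path. It is holomorphic in $(y,\sigma,\kappa)$, and $W=\wp+O_1$.

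\emph{Definition of the maps.} All integrals below are over the circle. Define $X$ near $\omega^\circ$ by
\[
2(X-\omega^\circ)+\kappa(X-\omega^\circ)^2=\frac1{2\pi i}\oint(z-\omega^\circ)^2W\,dz .
\]
Put
\[
G=W_{zz}-5\kappa W_z-6W^2,\qquad E=W_z^2-4W^3-2GW .
\]
Equation \eqref{W} gives
\begin{equation}\label{GE}
G_z=a-\sigma W_s,\qquad E_z=10\kappa W_z^2-2W(a-\sigma W_s).
\end{equation}
By \eqref{coef}, the constant terms of $G$ and $E$ at $z=0$ are
\begin{equation}\label{ct}
-\tfrac12g-\tfrac32\kappa^4\qquad\text{and}\qquad -h+c_1\kappa^2g+c_2\kappa^6,
\end{equation}
with numerical constants $c_1,c_2$.

Form $G^+,E^+$ in the same way from $W^+=W+\sigma X'/12$, which is the function \eqref{frame} of the curve $z=X$. Put $\langle f\rangle=\frac1{2\pi i}\oint f\,dz/(z-X)$. Define $g^+,h^+$ by equating $\langle G^+\rangle,\langle E^+\rangle$ to the expressions \eqref{ct} with $g^+,h^+$ in place of $g,h$.

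\emph{Proof of (i).} Each pole $z_j$ inside the circle contributes $1+\kappa(z_j-\omega^\circ)$ to $\frac1{2\pi i}\oint(z-\omega^\circ)W\,dz$. This integral is close to $1$, so there is exactly one pole. By the definitions, it lies at $X$ and has data $y^+$. Its value of $a$ is $a^+=a+\sigma^2X''/12$. Lemma \ref{laurent} gives $a^+=-\frac{10}9\kappa g^+$, which is \eqref{cond}.

\emph{Proof of (ii).} Note that $a=O_1$. The functions $\wp$, $\wp^2$, $\wp_z^2$ have the odd primitives
\[
-\zeta,\qquad \tfrac16\wp_z+\tfrac1{12}gz,\qquad \tfrac25\wp\wp_z+\tfrac25g\zeta-\tfrac35hz .
\]
Integrating \eqref{GE} with the constants \eqref{ct}, we find
\begin{align*}
G&=-\tfrac12g+az+\sigma\zeta_s+O_2,\\
E&=-h+\kappa(4\wp\wp_z+4g\zeta-6hz)+2a\zeta+\sigma\big(\tfrac16\wp_z+\tfrac1{12}gz\big)_s+O_2 .
\end{align*}
Also $G^+=G-\sigma\omega'\wp+O_2$ and $E^+=E+\sigma\omega'(\wp^2+g/12)+O_2$.

The constant terms at $z=\omega$ of
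\[
\wp,\quad \wp\wp_z,\quad \wp^2,\quad \zeta,\quad \zeta_s,\quad \wp_{zs}
\]
are respectively $0,\ 0,\ g/10,\ \eta,\ \eta',\ -g\omega'/10$. Hence
\begin{align*}
\langle G^+\rangle&=-\tfrac12g+a\omega+\sigma\eta'+O_2,\\
\langle E^+\rangle&=-h+\kappa(4g\eta-6h\omega)+2a\eta+\tfrac\sigma{12}(g'\omega+2g\omega')+O_2 .
\end{align*}
With $a=-\frac{10}9\kappa g$ this is \eqref{first}. If $\sigma=0$, then $G_z=a$ exactly, so $g^+-g=-2aX$.
\end{proof}

\section{All finitely valued solutions of the Korteweg -- de Vries -- Burgers equation}

We first study the averaged equations suggested by \eqref{cond} and \eqref{first}. For a constant $\mu$ and a period $\omega$, let $\delta$ be the variation that commutes with $d/ds$ and is given by
\begin{equation}\label{delta}
\delta g=\frac\mu2g\omega-2\eta',\qquad
\delta h=\mu\Big(\frac{27}{20}h\omega-\frac25g\eta\Big)-\frac{g'\omega+2g\omega'}{12}.
\end{equation}
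With the same period, put
\begin{equation}\label{F}
F=\omega''+3\mu\,\delta g .
\end{equation}

\begin{lemma}\label{rigid}
Let $y(s)$ be holomorphic and nowhere zero on a disc, with $\Delta$ either nowhere zero or identically zero. If $F=\delta F=0$ for every period, then $y$ is constant. If $\Delta\equiv0$, then also $\mu=0$.
\end{lemma}

\begin{proof}
\emph{Consider first the case $\Delta\equiv0$.} We can write
\[
g=\tfrac43b^2,\quad h=\tfrac8{27}b^3,\quad \omega=\pi/\sqrt b,\quad \eta=b\omega/3 .
\]
Put $c=\pi^2\mu$ and $\varphi=\omega\omega'$. Both formulas \eqref{delta} reduce to $\delta b=(c+\varphi)/(4\omega)$, so $\delta$ preserves the condition $\Delta\equiv0$. After multiplying $\delta$ by $-8\pi^2$ we have $\delta\omega=\omega^2(\varphi+c)$.

The equation $F=0$ becomes
\[
\varphi'=A/\omega^2,\qquad A=\varphi^2-2c\varphi-2c^2 .
\]
It follows that
\[
\delta\varphi=(\omega\,\delta\omega)'=\omega B,\qquad B=3\varphi(\varphi+c)+A .
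\]
The equation $\delta F=0$ says that $(\omega B)'=\delta(A/\omega^2)$. This simplifies to
\[
(\varphi-2c)B=(10\varphi+3c)A .
\]
This is a cubic equation for $\varphi$ with nonzero leading coefficient. So $\varphi$ is constant, $A=0$, and $\varphi(\varphi+c)(\varphi-2c)=0$. At $\varphi=0,\,-c,\,2c$ the values of $A$ are $-2c^2,\,c^2,\,-2c^2$. Thus $c=\varphi=0$, as claimed.

\emph{Now let $\Delta\ne0$.} Define $p,q$ by
\begin{equation}\label{pq}
g'=-4pg+6qh,\qquad h'=-6ph+\tfrac13qg^2 .
\end{equation}
The classical formulas for differentiation with respect to the invariants \cite{FS} give
\begin{equation}\label{GM}
\omega'=p\omega-q\eta,\qquad \eta'=\tfrac1{12}qg\omega-p\eta .
\end{equation}
Also $\Delta'=-12p\Delta$. By Legendre's relation, nonproportional periods have nonproportional vectors $(\omega,\eta)$. Hence $F=0$ holds for all periods if and only if
\begin{equation}\label{sys}
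p'=-p^2+\tfrac1{12}g\,(q^2+6\mu q-18\mu^2),\qquad q'=6\mu p .
\end{equation}

\emph{Suppose $q\equiv0$.} We must show that $p\equiv0$. If not, then $\mu=0$, and after a shift of $s$ we have $p=1/s$, with $\omega$ proportional to $s$. Now $\delta g=2p\eta$ and $\delta h=pg\omega/6$. By homogeneity $\delta\omega$ is a constant multiple of $s^3$. Since $\delta F=(\delta\omega)''=0$, we get $\delta\omega=0$.

Write $(\delta g,\delta h)$ in the form \eqref{pq}, with $P,Q$ in place of $p,q$. Then $P,Q$ are linear forms in $(\omega,\eta)$, and $\delta\omega=P\omega-Q\eta$ vanishes for all periods. So $(P,Q)=\lambda(\eta,\omega)$ with $\lambda$ independent of the period. The coefficient of $\eta$ in $\delta g$ gives $p=-2\lambda g$. The coefficient of $\omega$ in $\delta h$ gives $pg=2\lambda g^2$. Hence $\lambda g=0$ and $p=0$, a contradiction.

\emph{Suppose $q\not\equiv0$.} Then $\Delta/g^3$ is defined and nonconstant, by \eqref{pq}. Equations \eqref{pq}, \eqref{sys} and $\mu'=0$ define a polynomial flow on $\C^5$. Up to a change of the scale of $s$, both this flow and the conditions $F=\delta F=0$ are invariant under the two scalings
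\[
(g,h,p,q,\mu)\mapsto(\lambda^4g,\lambda^6h,\lambda^2p,q,\mu),\qquad
(g,h,p,q,\mu)\mapsto(g,h,\lambda p,\lambda q,\lambda\mu).
\]
Let $V$ be the Zariski closure of the images of our trajectory under these scalings. It is irreducible and invariant under the flow, and $\dim V\ge3$.

Along the flow, $\delta F$ is a quadratic form in $(\omega,\eta)$ with coefficients in $\C[g,h,p,q,\mu,1/\Delta]$. These coefficients vanish on our trajectory, and hence on $V\cap\{\Delta\ne0\}$.

Let $V_0$ be the set of points of $V$ with $\Delta=0$, $y\ne0$ and $(p,q,\mu)\ne0$. This set is not empty. Indeed, $\Delta/g^3$ takes arbitrarily small values on $V$. We can normalize $y$ and then $(p,q,\mu)$ by the two scalings and pass to a limit.

The trajectory through a point of $V_0$ has $\Delta\equiv0$ and is a limit of trajectories in $V\cap\{\Delta\neq0\}$. So it satisfies $F=\delta F=0$ for its own periods. By the first case,
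\[
\mu=0,\qquad p\omega=q\eta\qquad\text{on } V_0 .
\]
In particular $q\ne0$ on $V_0$, and $\dim V_0\le2$. Therefore $\dim V=3$.

Near a point of $V_0$, the quotient of $V$ by the scalings is thus a curve. Take one of its branches. The functions
\[
f_0=\Delta/g^3,\qquad f_1=\mu/q,\qquad f_2=\omega(p\omega-q\eta)/q
\]
are holomorphic on this branch and vanish at its centre, and $f_0\not\equiv0$. If $f_j\not\equiv0$, then $(f_j'/f_j)/(f_0'/f_0)$ must tend at the centre to the ratio of the orders of vanishing, which is nonzero. But
\[
\frac{f_0'}{f_0}=-\frac{18qh}g,\qquad \frac{f_1'}{f_1}=-\frac{6\mu p}q ,
\]
so the ratio for $j=1$ tends to $0$. Hence $\mu=0$ on $V$. Then $q$ and $\omega'$ are constant along the flow, and $f_2'/f_2=p-q\eta/\omega$. The ratio for $j=2$ also tends to $0$, so $f_2\equiv0$.

Thus $\eta/\omega=p/q$ is an algebraic function of $(g,h)$. This is false. The monodromy group of the periods is $SL_2(\mathbb Z)$, so by Legendre's relation $\eta/\omega$ has infinitely many branches.
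\end{proof}

\begin{theorem}\label{const}
On every polar curve of a finitely valued solution of \eqref{w}, the data $g,h$ are constant.
\end{theorem}

\begin{proof}
Suppose the data of a polar curve, given near $t=0$, are not constant. Let $R\le\infty$ be the largest radius such that the branch $w$ is meromorphic on $\C\times\{|t|<R\}$ and $\psi,g,h$ are holomorphic for $|t|<R$. Put
\[
N(y)=\max(|g|^{1/4},|h|^{1/6}),\qquad M(r)=\max_{|t|\le r}N(y(t)).
\]

\emph{Choice of scales.} If $R=\infty$, then $M$ is unbounded by Liouville's theorem. If $R<\infty$, then $M(r)$ is not $O((R-r)^{-2/5})$. For otherwise \eqref{acc} gives $\psi'=O((R-r)^{-3/5})$, so $\psi$ is continuous on the closed disc. Lemma \ref{collide} at every boundary point then contradicts the maximality of $R$.

For large $n$ define $r_n$ by $M(r_n)=2^n$, and put $T_n=r_{n+1}-r_n$. The sequence $2^{5n/2}T_n$ is unbounded. Otherwise $R<\infty$ and $R-r_n=O(2^{-5n/2})$, which was just excluded. Taking its record values, we find infinitely many $n$ with
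\[
T_n\ge2^{-5n/2},\qquad T_{n-1}\le6T_n .
\]
For these $n$ choose $t_n$ with $|t_n|=r_n$ and $N(y(t_n))=2^n$. Apply \eqref{frame} with $t_0=t_n$, $\ell=2^n$ and $T=T_nt_n/|t_n|$. Then
\[
|\sigma_n|\le2^{-n/2},\qquad \kappa_n=2^{-n}k .
\]

Let $s_n=T_{n-1}/T_n\le6$. The rescaled data $y_n(s)$ satisfy $N\le2$ within distance $1$ of the segment $[-s_n,0]$. Moreover $N(y_n(0))=1$ and $N(y_n(-s_n))\le1/2$. By Montel's theorem, a subsequence converges to a \emph{nonconstant} holomorphic function. From now on $y=(g,h)$ denotes this limit.

We may assume that $\kappa_n/\sigma_n\to\nu\in\C\cup\{\infty\}$. Restrict $s$ to a disc on which $y\ne0$ and $\Delta$ is nowhere zero or identically zero. For each period, Theorem \ref{return} applies near the centre of this disc for large $n$. Identities for $y$ obtained there extend to the whole disc by analytic continuation.

\emph{The case $\nu=\infty$.} By Theorem \ref{return}(ii),
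\[
g^+-g=\tfrac{20}9\kappa gX+\sigma S,
\]
where $S$ is holomorphic in $(y,\sigma,\kappa)$ and $S=-2\eta'+O_1$. Dividing \eqref{cond} by $\kappa_n\sigma_n$ and letting $n\to\infty$, we get
\[
\frac{\kappa_n}{\sigma_n}\,g_n\to\frac9{10}\,\frac{\eta'}\omega .
\]
Therefore $g\equiv0$ and $\Delta\ne0$, and $\eta'/\omega$ is the same for all periods. By \eqref{pq} and \eqref{GM} we have $q=0$ and $\eta'/\omega=-p\eta/\omega$. Legendre's relation forces $p=0$. So $y$ is constant, a contradiction.

\emph{The case of finite $\nu$.} Write $\kappa=\nu\sigma$, treating $\nu$ as a variable, and put $\mu=40\nu/9$. By \eqref{first} and \eqref{delta}, $y^+=y+\sigma\,\delta y+O(\sigma^2)$. On successively smaller discs define
\[
\Phi(y,\sigma,\nu)=X''+\frac{40\nu}{3}\,\frac{g^+-g}{\sigma},\qquad
\Psi(y,\sigma,\nu)=\frac{\Phi(y^+,\sigma,\nu)-\Phi(y,\sigma,\nu)}\sigma .
\]
Both maps are holomorphic also at $\sigma=0$, where $\Phi=F$ and $\Psi=\delta F$.

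By \eqref{cond}, $\Phi$ vanishes at $(y_n,\sigma_n,\kappa_n/\sigma_n)$. The functions $y_n^+$ are the data of another polar curve of the same solution, and $y_n^+\to y$. So $\Phi$ also vanishes at $(y_n^+,\sigma_n,\kappa_n/\sigma_n)$. Hence both $\Phi$ and $\Psi$ vanish at $(y_n,\sigma_n,\kappa_n/\sigma_n)$.

In the limit, $F=\delta F=0$ for every period. By Lemma \ref{rigid}, $y$ is constant, again a contradiction.
\end{proof}

We can now give the classification.

\begin{theorem}\label{main}
Let $\alpha\beta\ne0$. The finitely valued solutions of \eqref{kdvb} on $\C^2$ are exactly the constants, the functions
\begin{equation}\label{aff}
u=\frac{x-x_0}{t-t_0},
\end{equation}
and the travelling waves
\begin{equation}\label{wave}
u=C_0+\frac{6\alpha^2}{25\beta}-\frac{12\alpha^2}{25\beta}\,Z^2\,\wp(Z-C_1;0,C_2),\qquad Z=\exp\frac{\alpha(x-C_0t)}{5\beta},
\end{equation}
where $x_0,t_0,C_0,C_1,C_2\in\C$. In particular, every finitely valued solution is single valued.
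\end{theorem}

\begin{proof}
Suppose first that $w$ has no polar curve. Then a branch is holomorphic on $\C\times D$ for some disc $D$. By Lemma \ref{few}, $w=A(t)x+B(t)$, and \eqref{w} gives $A'=12A^2$, $B'=12AB$. This yields the constants and \eqref{aff}.

Now let $x=\psi(t)$ be a polar curve, and take $\ell=T=1$. By Theorem \ref{const} the data are constant, and hence so is $a$. By \eqref{rec}, $W$ is a meromorphic function of $z$ alone. By \eqref{GE}, $G=az+\mathrm{const}$.

Suppose $g\ne0$, so that $a\ne0$. Any pole $z_1$ of $W$ gives the polar curve $\psi+z_1$, which has the same $g$ by \eqref{acc}. Then \eqref{ct} gives $G(z_1)=G(0)$, so $z_1=0$. By Lemma \ref{few}, $W=Az+B+O(1/z)$. The term $-6A^2z^2$ in $G$ forces $A=0$. Then $G$ is bounded at infinity, which contradicts $a\ne0$.

Hence $g=0$ and $\psi$ is affine in $t$. For every constant $g_3$, the function
\[
Y=k^2e^{2kz}\wp(e^{kz}-1;0,g_3)
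\]
satisfies $Y_{zz}-5kY_z+6k^2Y=6Y^2$. So $Y-k^2/2$ is a stationary solution of \eqref{W} with $a=0$ and a pole at $z=0$. Its data are $g=0$ and $h=k^6(g_3+\mathrm{const})$, and every value of $h$ occurs. By the uniqueness in Lemma \ref{laurent}, $W=Y-k^2/2$ for some $g_3$.

Returning to $u$ and using the homogeneity of $\wp$, we obtain \eqref{wave}. The same computations show that all the listed functions are solutions.
\end{proof}

\begin{corollary}
\emph{(i)} Suppose a solution of \eqref{kdvb} is an algebraic function of $x,t$ and of finitely many functions $Y_j(\theta_j(x,t))$, where each $Y_j$ is meromorphic on $\C$ and each $\theta_j$ is nonconstant and entire. Then it is one of the solutions in Theorem \ref{main}.

\emph{(ii)} For real $\alpha,\beta$, the only nonconstant finitely valued solution that is real and bounded on $\mathbb R^2$ is the kink
\begin{equation}\label{kink}
u=C_0+\frac{3\alpha^2}{25\beta}\big(1-2\tanh\theta-\tanh^2\theta\big),\qquad \theta=\frac{\alpha(x-x_0-C_0t)}{10\beta}.
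\end{equation}
\end{corollary}

\begin{proof}
A function as in (i) is finitely valued, so Theorem \ref{main} applies.

In (ii), $u$ has the form \eqref{wave}, and $C_0=-u_t/u_x$ is real. So $f(Z)=\wp(Z-C_1;0,C_2)$ is real and finite for $Z>0$. It satisfies $f_{ZZ}=6f^2$ and $f_Z^2=4f^3-C_2$. If $f_Z>0$ at some point, then $f$ blows up at a finite $Z$. So $f$ decreases to a limit. This limit must be $0$, and $C_2=0$. Thus $f=(Z-C_1)^{-2}$ with $C_1<0$, which is \eqref{kink}.
\end{proof}

The solitary waves of \cite{K04} correspond to $C_2=0$. Their second constant only shifts the phase, because a nonconstant function $1/(a+m\tanh\theta)$ with $a^2\ne m^2$ is an affine function of $\tanh(\theta+\theta_0)$ for a suitable $\theta_0$.

\section{Conclusion}

We have determined all solutions of the Korteweg -- de Vries -- Burgers equation that are meromorphic or finitely valued on $\C^2$. The proof carries the Painlev\'e compatibility condition from one pole to its neighbours and shows that it can hold at all of them only for the Weierstrass waves.

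Consequently the simplest equation method cannot give further solutions whenever the simplest equations have meromorphic solutions and the ansatz is algebraic in them. This holds for any degree and any number of entire phases. In this class there are no multi-kink solutions, no cnoidal waves, and no rational solutions with moving poles.

The theorem does not describe solutions that are infinitely valued or that cannot be continued to all of $\C^2$. It shows that every further exact solution must be of one of these two kinds.

\end{document}
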